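\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Scalar products of Bethe vectors\\[2mm]
in models with $\gl(m|n)$ symmetry.\\[2mm]
Determinants, Pfaffians, and permanents\par}
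\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We consider the scalar product of an on-shell and an arbitrary Bethe vector in models with $\gl(m|n)$-invariant $R$-matrix. We show that it is a single determinant for $\gl(2|1)$ and a single Pfaffian for $\gl(2|2)$. For $\gl(2|1)$ the Pfaffian formula holds as soon as the bosonic Bethe equations are imposed on one vector. If $m\ge3$ or $n\ge3$, the scalar product degenerates to the permanent of an arbitrary matrix, and we deduce that formulas of this type do not exist.
\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, form factors and correlation functions are expressed through scalar products of Bethe vectors. For $\gl(2)$-invariant models the general scalar product is a sum over partitions of the Bethe parameters \cite{Kor82,Ize87}. Slavnov \cite{Sla89} showed that this sum collapses to a determinant if one vector is on-shell. The other vector may be arbitrary. This freedom matters, because an operator acting on an on-shell vector produces off-shell ones.

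Less is known for the nested Bethe ansatz. The $\gl(3)$ sum formula is due to Reshetikhin \cite{Res86}, and its coefficients were computed in \cite{Whe12,BelPRS12a}. A determinant was found for an on-shell vector paired with a twisted on-shell vector, for a special twist \cite{BelPRS12b}. For the supersymmetric t-J model, sums of products of determinants were obtained in \cite{ZhaYZ05}.

The work closest to ours is that of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov on $\gl(2|1)$ \cite{Hut1,Hut2}. The main result of \cite{Hut2} is a determinant for two semi-on-shell vectors: one satisfies the bosonic Bethe equations, and the other satisfies the fermionic ones. That paper leaves open the case of an on-shell and a generic vector, and suggests that superalgebras of higher rank may also admit determinant formulas.

Since then the sum formula and the norm have been found for all $\gl(m|n)$ \cite{HutSum,HutNorm}, and another $\gl(2|1)$ determinant for twisted and usual on-shell vectors was given in \cite{Sla18}. The obstacles met in higher rank are discussed in \cite{BelS19}. Separation of variables yields determinants for $\gl(N)$ spin chains \cite{GroLR20}, but for a different family of off-shell states, and their size grows with the length of the chain. As far as we know, the two questions of \cite{Hut2} have remained open. We prove the following.
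\begin{itemize}
\item For $\gl(2|1)$, the scalar product of an on-shell and a generic vector is a determinant of the same size as in \cite{Hut2}.
\item For $\gl(2|1)$, the fermionic constraint of \cite{Hut2} can be dropped altogether, and the scalar product is then a Pfaffian. The same Pfaffian formula gives the scalar product of an on-shell and a generic vector for $\gl(2|2)$.
\item Neither kind of formula exists, in the sense specified in section~\ref{S-R3}, if $m\ge3$ or $n\ge3$. Nor does it exist for $\gl(2|1)$ once the bosonic constraint is dropped too.
\end{itemize}
Thus Slavnov's formula has an analog exactly when $m,n\le2$.

The plan is as follows. Section~\ref{S-N} fixes the notation and recalls the results we use. The main statements are collected in section~\ref{S-MR}. In section~\ref{S-Rec} we characterize the scalar product by its residues. In section~\ref{S-CSP} we verify this characterization for the determinant and for the Pfaffian. Section~\ref{S-Per} treats higher rank. Three auxiliary lemmas are proved in appendix~\ref{A-L}.

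\section{Description of the model\label{S-N}}

\subsection{$\gl(m|n)$-based models}

We grade $\mathbb{C}^{m|n}$ by $[i]=0$ for $i\le m$ and $[i]=1$ for $i>m$. The $R$-matrix is $\mathbb{I}+g(u,v)P$, where $P$ is the graded permutation and $g(u,v)=c/(u-v)$. Rescaling the spectral parameters, we set $c=1$. The $RTT$-relation for the monodromy matrix amounts to
\begin{equation}\label{TM}
[T_{ij}(u),T_{kl}(v)\}=(-1)^{[i]([k]+[l])+[k][l]}\,g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr).
\end{equation}
The pseudovacuum $|0\rangle$ is annihilated by $T_{ij}$ with $i>j$, and its dual $\langle0|$ by $T_{ij}$ with $i<j$. Both are eigenvectors of $T_{ii}(u)$ with eigenvalue $\lambda_i(u)$. We work in the generalized model \cite{Kor82}, where the ratios $\alpha_\nu=\lambda_\nu/\lambda_{\nu+1}$ are free functions.

\subsection{Notation}

We use the functions
\begin{equation}
g(u,v)=\frac1{u-v},\qquad h(u,v)=u-v+1,\qquad f=gh,\qquad t=\frac gh .
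\end{equation}
We also put $g_{[i]}=(-1)^{[i]}g$ and $f_{[i]}=1+g_{[i]}$. Finally, $\gamma_\nu=f_{[\nu]}$ for $\nu\ne m$, and $\gamma_m=g$.

The conventions on sets follow \cite{Hut2,HutNorm}. A bar indicates a set, $\bu_j=\bu\setminus\{u_j\}$, and $\bu_\so$, $\bu_\st$ are the two parts of a partition of $\bu$. A function of one or two variables evaluated on sets stands for the product over these sets. We write $\Delta(\bx)=\prod_{j>k}g(x_j,x_k)$ and $\Delta'(\bx)=\prod_{j<k}g(x_j,x_k)$. For $\#\bq=\#\bx$ the Izergin determinant is
\begin{equation}\label{K}
K(\bq|\bx)=\Delta'(\bq)\Delta(\bx)h(\bq,\bx)\det t(q_j,x_k).
\end{equation}
Its only singularities are simple poles at $q_j=x_k$.

\subsection{Bethe vectors}

A Bethe vector $\mathbb{B}(\bt)$ depends on sets $\bt^\nu$ of colors $\nu=1,\dots,m+n-1$. A dual vector $\mathbb{C}(\bs)$ depends on sets $\bs^\nu$. The color $m$ is fermionic, and the others are bosonic. We normalize the vectors as in \cite{HutSum,HutNorm}, and we assume $\#\bs^\nu=\#\bt^\nu$. To the dual vector we attach the functions
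\begin{equation}\label{Phi}
\Phi_\nu(\zeta)=\alpha_\nu(\zeta)\,
\frac{f_{[\nu]}(\zeta,\bs^{\nu-1})\,f_{[\nu]}(\bs^{\nu},\zeta)}
{f_{[\nu+1]}(\zeta,\bs^{\nu})\,f_{[\nu+1]}(\bs^{\nu+1},\zeta)},\qquad \bs^0=\bs^{m+n}=\emptyset .
\end{equation}
Note that $f(s,\zeta)/f(\zeta,s)=-1$ at $\zeta=s$. The Bethe equations are
\begin{equation}\label{BE}
\Phi_\nu(s^\nu_j)=-1\quad(\nu\ne m),\qquad\qquad \Phi_m(s^m_j)=1 .
\end{equation}
The vector $\mathbb{C}(\bs)$ is on-shell if all of them hold. No equation will ever be imposed on $\bt$.

\subsection{Scalar products of Bethe vectors}

Let $S=\mathbb{C}(\bs)\mathbb{B}(\bt)$. For colored sets we abbreviate
\begin{equation}
\alpha(\bt)=\prod_\nu\alpha_\nu(\bt^\nu),\qquad
\Gamma(\bs,\bt)=\prod_\nu\frac{\gamma_\nu(\bs^\nu,\bt^\nu)}{f_{[\nu+1]}(\bs^{\nu+1},\bt^\nu)} .
\end{equation}
We rely on two known results. The first is the sum formula \cite{HutSum}
\begin{equation}\label{sum}
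S=\sum\alpha(\bs_\so)\,\alpha(\bt_\st)\,\Gamma(\bs_\st,\bs_\so)\,\Gamma(\bt_\so,\bt_\st)\,
Z(\bs_\so|\bt_\so)\,Z(\bt_\st|\bs_\st).
\end{equation}
It runs over partitions of all the sets with $\#\bs^\nu_\so=\#\bt^\nu_\so$. The highest coefficient $Z$ is a rational function of the differences of its arguments. It is symmetric within each set, and equals $1$ for empty sets.

The second result \cite[Proposition 3.1]{HutNorm} says that the pole of $Z$ at $s^\nu_j=t^\nu_j$ is simple, with
\begin{equation}\label{resZ}
Z(\bs|\bt)\simeq g_{[\nu+1]}(t^\nu_j,s^\nu_j)\,\Gamma(\bt',t^\nu_j)\,\Gamma(s^\nu_j,\bs')\,Z(\bs'|\bt').
\end{equation}
Here $\simeq$ denotes equality of polar parts, and $\bs'$, $\bt'$ are obtained by deleting the two colliding parameters.

Whenever the Bethe equations of a color $\nu$ are imposed, we use them to eliminate $\alpha_\nu(s^\nu_j)$ from \eqref{sum}. The remaining values $\alpha_\nu(s^\nu_j)$ and $\alpha_\nu(t^\nu_k)$ will be called the {\it free variables}. Thus $S$ is a polynomial of degree at most one in each free variable, and its coefficients are rational in the Bethe parameters. Our formulas are identities between such expressions. At special values of the parameters they are understood as limits.

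\section{Main results\label{S-MR}}

For $\gl(2|2)$ we write
\begin{equation}
\bs=(\bu,\bv,\bw),\qquad\bt=(\bx,\by,\bz),\qquad \#\bu=a,\quad\#\bv=b,\quad\#\bw=d .
\end{equation}
The other algebras with $m,n\le2$ correspond to some of these sets being empty. In particular, $\gl(2|1)$ is the case $d=0$. The functions \eqref{Phi} become
\begin{equation}\label{Phi22}
\Phi_1(\zeta)=\frac{\alpha_1(\zeta)f(\bu,\zeta)}{f(\zeta,\bu)f(\bv,\zeta)},\qquad
\Phi_2(\zeta)=\frac{\alpha_2(\zeta)f(\zeta,\bu)}{f(\zeta,\bw)},\qquad
\Phi_3(\zeta)=\frac{\alpha_3(\zeta)f(\zeta,\bw)f(\bv,\zeta)}{f(\bw,\zeta)} .
\end{equation}
We also need
\begin{equation}
\rho(\zeta)=\prod_{k=1}^a\frac{\zeta-x_k}{\zeta-u_k},\qquad
\mu(\zeta)=\prod_{k=1}^b\frac{\zeta-y_k}{\zeta-v_k},\qquad
\sigma(\zeta)=\prod_{k=1}^d\frac{\zeta-z_k}{\zeta-w_k}.
\end{equation}

\subsection{Determinant representation for $\gl(2|1)$}

Define $a+b$ functions
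\begin{equation}
\begin{aligned}
F_j(\zeta)&=t(\zeta,u_j), &j&=1,\dots,a,\\
F_{a+j}(\zeta)&=g(\zeta,y_j)\bigl(\rho(\zeta+1)-\alpha_2(y_j)f(y_j,\bx)\rho(\zeta)\bigr),\qquad &j&=1,\dots,b,
\end{aligned}
\end{equation}
and a square matrix $\mathcal N$ of size $a+b$ by
\begin{equation}\label{N}
\mathcal N_{jk}=F_j(x_k)-\Phi_1(x_k)F_j(x_k-1)\quad(k\le a),\qquad
\mathcal N_{j,a+k}=F_j(v_k)\quad(k\le b).
\end{equation}

\begin{prop}\label{P-det}
Let $d=0$, let $\mathbb{C}(\bu,\bv)$ be on-shell, and let $\mathbb{B}(\bx,\by)$ be arbitrary. Then
\begin{equation}\label{det}
S=\Delta(\bx)\Delta'(\bu)\Delta(\bv)\Delta'(\by)\,
\frac{h(\bx,\bu)\,g(\bv,\bx)}{g(\bv,\bu)\,f(\by,\bx)}\,\det_{a+b}\mathcal N .
\end{equation}
\end{prop}

The proof is given in section~\ref{S-Pdet}. For $b=0$ this is the formula of \cite{Sla89}. To pass to the conventions of \cite{Hut2}, put $r_1=\alpha_1$, $r_3=1/\alpha_2$, and multiply $S$ by $r_3(\bv)r_3(\by)$.

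\subsection{Pfaffian representation for $\gl(2|1)$ and $\gl(2|2)$}

We encode a skew-symmetric matrix of size $2(a+b+d)$ as a quadratic element $\omega$ of a Grassmann algebra. The generators are $\xi_k,\tilde\xi_k$ ($k\le a$), $\eta_k,\tilde\eta_k$ ($k\le b$), and $\theta_k,\tilde\theta_k$ ($k\le d$). The Pfaffian $\Pf\omega$ is the coefficient of $\prod\xi_k\tilde\xi_k\prod\eta_k\tilde\eta_k\prod\theta_k\tilde\theta_k$ in $e^\omega$. Put
\begin{equation}\label{fields}
\begin{aligned}
\varphi(\zeta)&=\sum_{k=1}^a\frac{\xi_k}{\zeta-x_k},&\qquad
\tilde\varphi(\zeta)&=\sum_{k=1}^a\frac{\tilde\xi_k}{\zeta-x_k}+\sum_{k=1}^b\frac{\eta_k}{\zeta-y_k},\\
\psi(\zeta)&=\sum_{k=1}^d\frac{\theta_k}{\zeta-z_k+1},&
\tilde\psi(\zeta)&=\sum_{k=1}^d\frac{\tilde\theta_k}{\zeta-z_k+1}+\sum_{k=1}^b\frac{\tilde\eta_k}{\zeta-y_k},
\end{aligned}
\end{equation}
and
\begin{equation}\label{WUV}
\begin{aligned}
W_1(\zeta)&=\rho(\zeta)\tilde\varphi(\zeta)-\rho(\zeta+1)\varphi(\zeta+1),&\quad
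U_1(\zeta)&=\frac{W_1(\zeta)}{\rho(\zeta+1)},&\quad V_1&=\tilde\varphi-\varphi,\\
W_3(\zeta)&=\sigma(\zeta+1)\tilde\psi(\zeta)-\sigma(\zeta)\psi(\zeta-1),&
U_3(\zeta)&=\frac{W_3(\zeta)}{\sigma(\zeta)},& V_3&=\tilde\psi-\psi .
\end{aligned}
\end{equation}
The zeros of $\rho$ make $W_1$ regular at $x_k$ and $x_k-1$:
\begin{equation}\label{Wx}
\begin{aligned}
W_1(x_k)&=\rho'(x_k)\tilde\xi_k-\rho(x_k+1)\varphi(x_k+1),\\
W_1(x_k-1)&=\rho(x_k-1)\tilde\varphi(x_k-1)-\rho'(x_k)\xi_k .
\end{aligned}
\end{equation}
In the same way $W_3$ is regular at $z_k-1$ and $z_k$. Let $\mu_j$ be the residue of $\mu(\zeta)$ at $v_j$. We define $\omega=\omega_1+\omega_2+\omega_3+\Omega$ by
\begin{equation}\label{omega}
\begin{aligned}
\omega_1&=\sum_{k=1}^a\frac{\mu(x_k)}{\rho(x_k+1)}\bigl(W_1(x_k)-\Phi_1(x_k)W_1(x_k-1)\bigr)(\tilde\xi_k-\xi_k),\\
\omega_2&=\sum_{k=1}^b E_k\,\eta_k\tilde\eta_k,\qquad\qquad
E_k=\frac{\mu'(y_k)\,f(y_k,\bz)}{\alpha_2(y_k)\,f(y_k,\bx)},\\
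\omega_3&=-\sum_{k=1}^d\frac{\mu(z_k-1)}{\sigma(z_k-1)}\bigl(W_3(z_k-1)-\Phi_3(z_k)W_3(z_k)\bigr)(\tilde\theta_k-\theta_k),\\
\Omega&=\sum_{j=1}^b\mu_j\left(U_1(v_j)V_1(v_j)-U_3(v_j)V_3(v_j)+\frac{U_1(v_j)U_3(v_j)}{\Phi_2(v_j)}\right).
\end{aligned}
\end{equation}

\begin{prop}\label{P-pf}
Let $\bs$ satisfy the bosonic equations $\Phi_1(u_j)=\Phi_3(w_k)=-1$. If both $a$ and $d$ are positive, assume also that $\Phi_2(v_j)=1$ for all $j$. Then for an arbitrary Bethe vector $\mathbb{B}(\bx,\by,\bz)$,
\begin{equation}\label{pf}
S=\Pi\,\frac{\Phi_2(\bv)}{E_1\cdots E_b}\,\Pf\omega,\qquad
\Pi=\frac{g(\bv,\by)\,h(\bv,\bx)\prod_{j\ne k}f(x_j,x_k)\prod_{j\ne k}f(z_j,z_k)}
{f(\bv,\bu)\,g(\bv,\bz)\,h(\by,\bx)\,h(\by,\bz)} .
\end{equation}
\end{prop}

The proof is given in section~\ref{S-Ppf}. For $\gl(2|2)$ this is the scalar product of an on-shell and a generic vector. For $\gl(2|1)$ the hypothesis consists of only the first of the two constraints used in \cite{Hut2}.

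{\sl Remark.} A twist $\mathop{\rm diag}(\kappa_1,\kappa_2,\dots)$ needs no separate treatment. The twisted Bethe equations are \eqref{BE} with $\alpha_\nu$ replaced by $\kappa_\nu\alpha_\nu/\kappa_{\nu+1}$, and \eqref{sum} is homogeneous of degree $\#\bt^\nu$ in $\alpha_\nu$. One therefore makes the same replacement in \eqref{det} or \eqref{pf}, and multiplies the result by $\prod_\nu(\kappa_{\nu+1}/\kappa_\nu)^{\#\bt^\nu}$.

\subsection{Models of higher rank\label{S-R3}}

Every polynomial is the determinant of a sufficiently large matrix with affine entries \cite{Val79}. A non-existence statement must therefore restrict either the size of the matrix or the way in which the variables enter it. We consider both options. We say that a polynomial in $X_1,X_2,\dots$ has a {\it determinant representation of order $k$} if it equals
\begin{equation}\label{order}
\det\Bigl(A_0+\sum_{i\ge1}X_iA_i\Bigr),\qquad \rank A_i\le k\quad(i\ge1),
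\end{equation}
for some complex matrices of any size. We apply this to $S$ as a polynomial in the free variables. The matrices may depend on the Bethe parameters in a completely arbitrary way.

Slavnov's determinant has order $1$, since each free variable occurs in one column. For on-shell $\mathbb C(\bs)$, formula \eqref{pf} gives a representation of order $2$ for $S^2$. Indeed, $\alpha_1(x_k)$ and $\alpha_3(z_k)$ each multiply one product of two linear forms. To treat $\alpha_2(y_k)$, adjoin two generators $\vartheta_k,\tilde\vartheta_k$ and replace $E_k\eta_k\tilde\eta_k$ by $E_k^{-1}\vartheta_k\tilde\vartheta_k+\vartheta_k\eta_k+\tilde\eta_k\tilde\vartheta_k$. This divides the Pfaffian by $E_k$, and $E_k^{-1}$ is proportional to $\alpha_2(y_k)$.

\begin{prop}\label{P-no}
Consider one of the following cases:
\begin{itemize}
\item[\rm(A)] $\max(m,n)\ge3$, the vector $\mathbb C(\bs)$ is on-shell, and $\mathbb B(\bt)$ is generic;
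\item[\rm(B)] $\max(m,n)\ge2$, and both vectors are generic.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[\rm(i)] For every $k$ there are cardinalities $\#\bt^\nu$ such that, for all Bethe parameters outside a proper algebraic subset, neither $S$ nor $S^2$ has a determinant representation of order $k$.
\item[\rm(ii)] Suppose that there is a constant $C$ with the following property. For all cardinalities, and for all Bethe parameters in some non-empty open set, $S$ can be computed from the free variables and arbitrary complex constants in at most $C(\#\bt)^C$ arithmetic operations. Then the permanent of an $N\times N$ matrix can be computed in $N^{O(1)}$ operations, that is, ${\rm VP}={\rm VNP}$ over $\mathbb C$.
\end{itemize}
\end{prop}

The proof occupies section~\ref{S-Per}. Part (i) is unconditional. Under Valiant's conjecture ${\rm VP}\ne{\rm VNP}$ \cite{Val79}, part (ii) excludes any sum of polynomially many determinants or Pfaffians of polynomial size, provided that their entries can be computed from the free variables in polynomially many operations. Part (i) and Proposition~\ref{P-pf} together give the following classification.

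\begin{cor}
The square of the scalar product of an on-shell and a generic Bethe vector has determinant representations whose order is bounded independently of the cardinalities if and only if $m\le2$ and $n\le2$.
\end{cor}

\section{Recursions for the scalar product\label{S-Rec}}

The idea of fixing a scalar product by its residues goes back to \cite{Kor82,Ize87,Sla89}. In nested models, $S$ has additional poles as a function of a single Bethe parameter, because neighboring colors of the same vector interact. We avoid these poles by moving all the parameters of one vector together: $\bs\to\bs+\tau$. The free variables are kept fixed, and the initial $\bs$, $\bt$ are generic. The values of $\alpha_\nu(s^\nu_j)$ prescribed by \eqref{BE} do not change under this shift.

\begin{lemma}\label{L-Z}
For non-empty $\bs$ and $\bt$, the function $Z(\bs+\tau|\bt)$ tends to zero as $\tau\to\infty$. It is regular except where $s^\nu_j+\tau=t^\nu_k$ for some $\nu,j,k$.
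\end{lemma}

\begin{proof}
By the recursions for Bethe vectors \cite[section 4.1]{HutSum}, $\mathbb B(\bt)$ is a combination of products of creation operators at distinct points of $\bt$, applied to $|0\rangle$. The coefficients are monomials in the values of $\lambda_i^{\pm1}$, multiplied by rational functions of the differences within $\bt$. The dual vector has the same structure.

Compute $S$ with the help of \eqref{TM}. Every commutator contributes a factor $\pm g$ of two Bethe parameters. The rightmost operator of $\mathbb C$ annihilates $|0\rangle$, so every non-zero term contains a factor $g(s+\tau,t)$ with $s\in\bs$, $t\in\bt$. Hence the coefficient of each monomial in the $\lambda_i$ vanishes at infinity, and has poles only at points $s+\tau=t$. The function $Z$ is the coefficient of $\alpha(\bs+\tau)$.

Suppose that $s$ and $t$ have different colors. In any model with $T$ regular and $\lambda_i\ne0$ near the Bethe parameters, $S$ is regular at $s+\tau=t$. The values of the $\alpha_\nu$ occurring in \eqref{sum} remain independent at this point, because different colors involve different functions. Hence the coefficient of each monomial in \eqref{sum} is regular there.
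\end{proof}

In the rest of this section the algebra is $\gl(2|2)$, and the bosonic Bethe equations hold for $\bs$. When two parameters of the same color collide, we denote their common value by $\zeta$. We write $S'$ for the scalar product with this pair deleted, and with the $\alpha_\nu$ modified so that {\it the functions $\Phi_\nu$ remain the same}. Any Bethe equations satisfied by the remaining parameters are then preserved.

\begin{lemma}\label{L-rec}
The polar parts of $S$ at $x_a=u_a$, $y_b=v_b$, and $z_d=w_d$ are, respectively,
\begin{align}
S&\simeq g(x_a,u_a)\bigl(1+\Phi_1(x_a)\bigr)\frac{f(\zeta,\bu_a)f(\bx_a,\zeta)}{f(\by,\zeta)}\,S',\label{r1}\\
S&\simeq g(v_b,y_b)\bigl(\Phi_2(v_b)-\Phi_2(y_b)\bigr)\frac{g(\zeta,\bv_b)g(\by_b,\zeta)}{f(\zeta,\bu)f(\zeta,\bz)}\,S',\label{r2}\\
S&\simeq g(w_d,z_d)\bigl(1+\Phi_3(z_d)\bigr)\frac{f(\bw_d,\zeta)f(\zeta,\bz_d)}{f(\bv,\zeta)}\,S'.\label{r3}
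\end{align}
Here the values of $\alpha_\nu$ attached to the two colliding parameters are regarded as independent.
\end{lemma}

\begin{proof}
Let $s\in\bs^\nu$ and $t\in\bt^\nu$ collide. A term of \eqref{sum} is singular only if both belong to the first subsets or both to the second. By \eqref{resZ}, the sum of these two contributions is a term of \eqref{sum} for the sets $\bs'$, $\bt'$, multiplied by
\[
g_{[\nu+1]}(t,s)\bigl(\alpha_\nu(s)-\alpha_\nu(t)\bigr)\,
\Gamma(\zeta,\bs'_\so)\Gamma(\bs'_\st,\zeta)\Gamma(\bt'_\so,\zeta)\Gamma(\zeta,\bt'_\st).
\]
Extract the common factor $\Gamma(\bs',\zeta)\Gamma(\bt',\zeta)$. What remains multiplies each $\alpha(p)$, $p\in\bs'_\so\cup\bt'_\st$, by $\Gamma(\zeta,p)/\Gamma(p,\zeta)$. This ratio is exactly the factor contributed by $s$ to \eqref{Phi22}, except that it equals $-1$ if both $\zeta$ and $p$ are fermionic. By homogeneity in $\alpha_2$, the exception produces an overall sign $(-1)^{b-1}$ for $\nu=2$. This sign turns $g(\bv_b,\zeta)$ into $g(\zeta,\bv_b)$. Expressing $\alpha_\nu(s)$ and $\alpha_\nu(t)$ through $\Phi_\nu$ gives the three formulas.
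\end{proof}

\begin{lemma}\label{L-uni}
Let $\widetilde S$ be the right-hand side of \eqref{det} or of \eqref{pf}, under the corresponding hypotheses. Suppose that for all $a+b+d>0$, as a function of $\tau$,
\begin{itemize}
\item[\rm(a)] it has no poles except where two parameters of the same color coincide;
\item[\rm(b)] it satisfies \eqref{r1}--\eqref{r3};
\item[\rm(c)] it tends to zero at infinity.
\end{itemize}
Then $\widetilde S=S$.
\end{lemma}

\begin{proof}
Both functions equal $1$ for empty sets. Both are symmetric within each set, provided that the free variables are permuted together with the parameters. By Lemmas~\ref{L-Z} and~\ref{L-rec}, $S$ has properties (a)--(c). The hypotheses of both propositions survive the deletion of a pair. Hence, by induction on $a+b+d$, the difference $S-\widetilde S$ is a rational function of $\tau$ without poles. It vanishes at infinity, so it is zero.
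\end{proof}

\section{Calculating the scalar product\label{S-CSP}}

We now check (a)--(c). When a pair of parameters collides, the corresponding factor disappears from $\rho$, $\mu$, or $\sigma$. We also have
\begin{equation}\label{a2}
\frac{\alpha_2(y_k)f(y_k,\bx)}{f(y_k,\bz)}=\Phi_2(y_k)\,\frac{\rho(y_k+1)\sigma(y_k)}{\rho(y_k)\sigma(y_k+1)} .
\end{equation}
So $\mathcal N$ and $\omega$ depend on the free variables only through the $\Phi_\nu$, which the recursions leave unchanged.

\subsection{The determinant\label{S-Pdet}}

{\sl (a) Spurious poles.} They could occur at $x_k=u_j\pm1$, $v_j=x_k-1$, and $v_j=x_k$.
\begin{itemize}
\item At $x_k=u_j+1$, the pole of $F_i(x_k-1)$ is cancelled by a zero of $\Phi_1(x_k)$.
\item At $x_k=u_j-1$, column $k$ has a simple pole, which is cancelled by $h(\bx,\bu)$.
\item At $v_j=x_k-1$, the function $\Phi_1(x_k)$ has a simple pole. The residue of column $k$ is proportional to column $a+j$, so the determinant is regular.
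\item At $v_j=x_k$, the prefactor has a simple pole. But $\Phi_1(x_k)=0$ there, so columns $k$ and $a+j$ coincide.
\end{itemize}

{\sl (b) Residues.} At $x_a=u_a$ the only singular entry is $\mathcal N_{aa}\simeq g(x_a,u_a)(1+\Phi_1(x_a))$. Its complementary minor is the determinant for $S'$. The prefactor in \eqref{det} equals the one for $S'$ multiplied by $f(\zeta,\bu_a)f(\bx_a,\zeta)/f(\by,\zeta)$. This gives \eqref{r1}.

At $y_b=v_b$ the only singular entry is
\[
\mathcal N_{a+b,a+b}\simeq g(v_b,y_b)\bigl(1-\Phi_2(y_b)\bigr)\frac{h(\zeta,\bx)}{h(\zeta,\bu)} .
\]
The ratio of the prefactors is $g(\zeta,\bv_b)g(\by_b,\zeta)/\bigl(g(\zeta,\bu)h(\zeta,\bx)\bigr)$. This gives \eqref{r2}, because $\Phi_2(v_b)=1$.

{\sl (c) Behavior at infinity.} The prefactor is $O(\tau^{a^2-ab})$, and $\Phi_1(x_k)$ is bounded. Split $\mathcal N$ into blocks of sizes $a$ and $b$. The entries of the upper right, lower left, and lower right blocks are $O(1)$, $O(\tau^{-a})$, and $O(\tau^{a-1})$, respectively. By linearity in the columns and Lemma~\ref{L-as}, a minor of size $k$ of the upper left block is $O(\tau^{-k(k+1)})$.

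Expand $\det\mathcal N$ into products of minors of the four blocks. Their sizes are $k$, $a-k$, $a-k$, and $l=b-a+k\ge0$. The power of $\tau$ in such a term of \eqref{det} is at most
\[
a^2-ab-k(k+1)-a(a-k)+(a-1)l=-(a-k)^2-k-l .
\]
This is negative unless $a=b=0$. Proposition~\ref{P-det} follows from Lemma~\ref{L-uni}.\qed

\subsection{The Pfaffian\label{S-Ppf}}

We may assume that the values of $\alpha_2$ are non-zero. We use the following observation several times. If $\omega=AB/\varepsilon+\omega_{\rm reg}$, where $A$ and $B$ are linear in the generators, then
\begin{equation}\label{rank2}
e^\omega=(1+AB/\varepsilon)\,e^{\omega_{\rm reg}} .
\end{equation}
In particular, $\Pf\omega$ has at most a simple pole at $\varepsilon=0$.

{\sl (a) Spurious poles.} They could occur at $x_k=u_j\pm1$, at $z_k=w_j\pm1$, and at $v_j\in\{x_k,\,x_k-1,\,z_k,\,z_k-1\}$.

At $x_k=u_j\pm1$ only $\omega_1$ matters. By \eqref{Wx}, it depends on $\bu$ through
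\[
\frac{\rho'(x_k)}{\rho(x_k+1)},\qquad
\frac{\Phi_1(x_k)\rho'(x_k)}{\rho(x_k+1)},\qquad
\frac{\Phi_1(x_k)\rho(x_k-1)}{\rho(x_k+1)} .
\]
Up to factors independent of $\bu$, these equal $f(x_k,\bu)$, $f(\bu,x_k)$, and $1$, so they are regular. Similarly, $\omega_3$ depends on $\bw$ only through $f(\bw,z_k)$ and $f(z_k,\bw)$, and it is regular at $z_k=w_j\pm1$.

At $v_j=x_k$, the quantities $\mu(x_k)\Phi_1(x_k)$ and $U_1(v_j)$ are regular. The singular terms of $\omega$ are
\[
\left(\frac{\mu_j\,U_1(v_j)}{v_j-x_k}+\mu(x_k)U_1(x_k)\right)(\tilde\xi_k-\xi_k).
\]
Their poles cancel, because $\mu(x_k)\simeq\mu_j/(x_k-v_j)$. The same argument, with $U_3$ and $\mu(z_k-1)\Phi_3(z_k)$, applies at $v_j=z_k-1$.

At $v_j=x_k-1$, simple poles come from $U_1(v_j)$ and $\Phi_1(x_k)$. Every term of the residue of $\omega$ contains the linear factor $W_1(x_k-1)$. By \eqref{rank2}, the Pfaffian has at most a simple pole, and this is cancelled by the factor $h(\bv,\bx)$ in $\Pi$. At $v_j=z_k$, the poles come from $U_3(v_j)$ and $\Phi_3(z_k)$. The common factor is now $W_3(z_k)$, and the pole is cancelled by $1/g(\bv,\bz)$.

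{\sl (b) Residues.} Let $\omega'$ and $\Pi'$ denote the form and the prefactor for $S'$. At $x_a=u_a$ the only singular quantity is $\rho'(x_a)$. Use \eqref{Wx} and the identity $(\tilde\xi+\Phi\xi)(\tilde\xi-\xi)=(1+\Phi)\xi\tilde\xi$. This gives
\[
\omega\simeq g(x_a,u_a)\bigl(1+\Phi_1(x_a)\bigr)\mu(\zeta)\frac{f(\zeta,\bu_a)}{f(\zeta,\bx_a)}\,\xi_a\tilde\xi_a,
\qquad
\frac{\Pi}{\Pi'}\to\frac{f(\bx_a,\zeta)f(\zeta,\bx_a)}{\mu(\zeta)f(\by,\zeta)} .
\]
At $z_d=w_d$ the only singular quantity is $\sigma'(z_d)$, and likewise
\[
\omega\simeq g(w_d,z_d)\bigl(1+\Phi_3(z_d)\bigr)\mu(\zeta-1)\frac{f(\bw_d,\zeta)}{f(\bz_d,\zeta)}\,\theta_d\tilde\theta_d,
\qquad
\frac{\Pi}{\Pi'}\to\frac{f(\bz_d,\zeta)f(\zeta,\bz_d)}{\mu(\zeta-1)f(\bv,\zeta)} .
\]
In both cases, $\omega$ tends to $\omega'$ once the two displayed generators are set to zero. Hence \eqref{rank2} yields \eqref{r1} and \eqref{r3}.

At $y_b=v_b$, the coefficient $\mu_b$ has a simple zero and $E_b$ has a simple pole. The forms $U_1(v_b)$, $V_1(v_b)$ have simple poles proportional to $\eta_b$. The forms $U_3(v_b)$, $V_3(v_b)$ have simple poles proportional to $\tilde\eta_b$. Therefore only the term $U_1U_3$ of $\Omega$ is singular. Using \eqref{a2} we get
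\[
\omega\simeq E_b\left(1-\frac{\Phi_2(y_b)}{\Phi_2(v_b)}\right)\eta_b\tilde\eta_b,
\qquad
\frac{\Pi}{\Pi'}\simeq g(v_b,y_b)\frac{g(\zeta,\bv_b)g(\by_b,\zeta)}{f(\zeta,\bu)f(\zeta,\bz)} .
\]
For $\eta_b=\tilde\eta_b=0$ the term $j=b$ of $\Omega$ tends to zero, and $\omega$ tends to $\omega'$. Hence $\Phi_2(v_b)E_b^{-1}\Pf\omega$ tends to $(\Phi_2(v_b)-\Phi_2(y_b))\Pf\omega'$. This proves \eqref{r2}.

{\sl (c) Behavior at infinity.} We now write the shifted parameters explicitly as $\bu+\tau$, $\bv+\tau$, $\bw+\tau$. The numbers $\Phi_2(v_j)$ do not depend on $\tau$. We have $\Pi=O(\tau^{(a+d)b-b^2})$ and $E_k^{-1}=O(\tau^b)$. The Pfaffian is homogeneous of degree $a+b+d$, so we must prove
\begin{equation}\label{goal}
\Pf(\tau^b\omega)=o(\tau^{b^2}).
\end{equation}
The form $\tau^b(\omega_1+\omega_2+\omega_3)$ has a finite limit. Below we view the generators as coordinates on a vector space. A quadratic element is then a skew form, and its Pfaffian vanishes if the form has a null vector.

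First let $b=0$. Then $\Pf\omega=\Pf\omega_1\Pf\omega_3$. In the limit of $\omega_1$, the function $\rho$ is replaced by the polynomial $\prod_k(\zeta-x_k)$. If $a>0$, take the vector defined by $\varphi=\tilde\varphi=1/\prod_k(\zeta-x_k)$. On it $W_1=0$ and $\tilde\xi_k=\xi_k$, so it is a null vector. If $d>0$, the vector $\psi=\tilde\psi=1/\prod_k(\zeta-z_k+1)$ plays the same role for $\omega_3$. This proves \eqref{goal} for $b=0$.

Now let $b>0$. It suffices to show that $\exp(\tau^b\Omega)=o(\tau^{b^2})$. We have $\tau^{-b}\mu_j\to g(v_j,\bv_j)$, and
\begin{equation}\label{Uinf}
\begin{aligned}
U_1(v_j+\tau)&=\frac{f(v_j,\bu)}{f(v_j+\tau,\bx)}\,\tilde\varphi(v_j+\tau)-\varphi(v_j+1+\tau),\\
U_3(v_j+\tau)&=\frac{f(v_j+\tau,\bz)}{f(v_j,\bw)}\,\tilde\psi(v_j+\tau)-\psi(v_j-1+\tau).
\end{aligned}
\end{equation}
Thus $\tau^b\Omega$ is a quadratic expression, with convergent coefficients, in finitely many quantities $\tau^bG(\zeta+\tau)$. Here $G$ is one of the four functions \eqref{fields}, and $\zeta$ is fixed. Cauchy's determinant formula gives
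\begin{equation}\label{Cauchy}
G(\zeta_1+\tau)\cdots G(\zeta_k+\tau)=\tau^{-k^2}\Bigl(\Theta_{G,k}\prod_{i<j}(\zeta_j-\zeta_i)+O(\tau^{-1})\Bigr),
\end{equation}
where the Grassmann element $\Theta_{G,k}$ does not depend on the $\zeta_i$. Hence a term of $\exp(\tau^b\Omega)$ containing $k_G$ values of each $G$ is $O(\tau^e)$, with
\[
e=\sum_G k_G(b-k_G)\le b^2 .
\]
Equality requires all four numbers $k_G$ to be $b/2$. This is impossible if $b$ is odd. It is also impossible if $ad=0$, because then $\varphi$ or $\psi$ vanishes identically.

It remains to consider $b=2k$ and $ad>0$. In this case $\Phi_2(v_j)=1$ by hypothesis. The Vandermonde product in \eqref{Cauchy} is the top coefficient of $P(\zeta_1)\cdots P(\zeta_k)$, where $P$ is a polynomial of degree $k-1$ whose coefficients are independent Grassmann generators. So the coefficient of $\tau^{b^2}$ in $\exp(\tau^b\Omega)$ is proportional to the Pfaffian of
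\[
\Omega_\infty=\sum_{j=1}^b g(v_j,\bv_j)\,\bigl(U_1V_1-U_3V_3+U_1U_3\bigr)\Big|_{\zeta=v_j}.
\]
This is a skew form on quadruples $(\varphi,\tilde\varphi,\psi,\tilde\psi)$ of polynomials of degree less than $k$. In it, $V_1$ and $V_3$ are defined as before, while
\[
U_1(\zeta)=f(\zeta,\bu)\tilde\varphi(\zeta)-\varphi(\zeta+1),\qquad
U_3(\zeta)=\frac{\tilde\psi(\zeta)}{f(\zeta,\bw)}-\psi(\zeta-1).
\]
Take the vector $\varphi=-1$, $\psi=1$, $\tilde\varphi=\tilde\psi=0$. On it $U_1=V_1=1$ and $U_3=V_3=-1$. Its contraction with $U_1V_1-U_3V_3+U_1U_3$ is
\[
(V_1-U_1)+(V_3-U_3)+(U_3+U_1)=V_1+V_3 .
\]
This is a polynomial in $\zeta$ of degree at most $k-1\le b-2$. For such a polynomial $P$, the sum $\sum_jg(v_j,\bv_j)P(v_j)$ vanishes, because it is the sum of all the residues of $P(\zeta)g(\zeta,\bv)$. So we have found a null vector, and $\Pf\Omega_\infty=0$. This proves \eqref{goal}. Proposition~\ref{P-pf} follows from Lemma~\ref{L-uni}.\qed

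\section{Reduction to the permanent\label{S-Per}}

In this section we prove Proposition~\ref{P-no}. We pass from $S$ to the permanent by a fixed number of {\it degenerations}. In a degeneration we let the parameters run along a line, replace each variable by a number or by a multiple of itself, multiply the polynomial by a common factor, and take a finite limit. The numbers and factors may depend rationally on the coordinate of the line.

It is enough to treat $\gl(3)$ in case (A) and $\gl(2)$ in case (B). Indeed, we can leave all the sets empty except for two adjacent bosonic colors, or one bosonic color, respectively. Since \eqref{resZ} and Lemma~\ref{L-Z} determine $Z$, formulas \eqref{BE} and \eqref{sum} then become those of $\gl(3)$ or $\gl(2)$. For colors $\nu>m$ one also changes the signs of all the Bethe parameters.

\subsection{A sum containing one Izergin determinant}

For $\gl(2)$ one has $Z(\bu|\bx)=K(\bx|\bu)$ \cite{Kor82,Ize87}. For $\gl(3)$ the highest coefficient is known from \cite{Whe12,BelPRS12a}. In our normalization it reads
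\begin{equation}\label{Z3}
Z(\bu,\bv|\bx,\by)=\frac{(-1)^b}{f(\bv,\bu)f(\by,\bx)}\sum
K(\bv-1|\bar\beta_\so)K(\bar\beta_\st|\bu)K(\by|\bar\beta_\so)f(\bar\beta_\so,\bar\beta_\st).
\end{equation}
The sum runs over partitions of $\bar\beta=\{\bv,\bx\}$ with $\#\bar\beta_\so=\#\bv=b$.

Let $a\ge b$, and write $\bu=\{\bp,\bq\}$ with $\#\bp=b$. We claim that in both cases, for generic $\bq$ and $\bx$, the scalar product degenerates to
\begin{equation}\label{core}
\mathcal K(\bq|\bx)=\sum_{\#\bx_\st=\#\bq}\alpha_1(\bx_\st)f(\bx_\so,\bx_\st)K(\bq|\bx_\st).
\end{equation}

In case (A) the Bethe equations give $\alpha(\bs_\so)\Gamma(\bs_\st,\bs_\so)=\Gamma(\bs_\so,\bs_\st)$. Set all $\alpha_2(y_k)=0$. Then $\by_\st$ and $\bv_\st$ are empty, and
\begin{equation}\label{S3}
S=\sum\alpha_1(\bx_\st)\frac{f(\bu_\so,\bu_\st)f(\bx_\so,\bx_\st)}{f(\bv,\bu_\st)f(\by,\bx_\st)}\,
Z(\bu_\so,\bv|\bx_\so,\by)\,K(\bu_\st|\bx_\st).
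\end{equation}
Insert \eqref{Z3}, put $\bv=\bp+\varepsilon$, and let $\varepsilon\to0$. The common factor $1/f(\bv,\bu)$ has a zero of order $b$. Only $K(\bar\beta_\st|\bu_\so)$ can compensate it, and this requires $\bp\subset\bu_\so$ and $\bv\subset\bar\beta_\st$. So the limit is finite, and has degree at most $a-b$ in the variables $\alpha_1(x_k)$.

Rescaling these variables, we extract the part of degree $a-b$. It comes from $\bu_\so=\bp$, $\bar\beta_\st=\bv$, and $\bar\beta_\so=\bx_\so$. Formula \eqref{K} implies
\[
\frac{K(\bp+\varepsilon|\bp)}{f(\bp+\varepsilon,\bp)}\to1,\qquad
(-1)^bK(\bp-1|\bx_\so)f(\bx_\so,\bp)=K(\bx_\so|\bp).
\]
Hence this part equals
\begin{equation}\label{3K}
\frac1{f(\by,\bx)}\sum_{\#\bx_\so=b}\alpha_1(\bx_\st)f(\bx_\so,\bx_\st)K(\by|\bx_\so)K(\bx_\so|\bp)K(\bq|\bx_\st).
\end{equation}
Now shift $\by$ and $\bp$ by $\tau\to\infty$. By Lemma~\ref{L-as}, the leading terms of $K(\by|\bx_\so)$ and $K(\bx_\so|\bp)$ are non-zero and do not depend on $\bx_\so$. After normalization we obtain \eqref{core}.

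In case (B), put $\alpha_1(q_j)=0$ and $\alpha_1(p_j)=1/\varepsilon$ in \eqref{sum}. The leading term as $\varepsilon\to0$ has $\bu_\so=\bp$. Up to a factor, it is the sum \eqref{3K} with $K(\by|\bx_\so)$ omitted. Shifting $\bp$ to infinity gives \eqref{core} again.

One further degeneration takes us from generic $\bq$, $\bx$ to any values such that the $x_k$ are distinct and do not belong to $\bq$.

\subsection{Producing arbitrary minors}

The next lemma is the main step. It shows that, with the help of strings of auxiliary parameters, the Izergin determinant reproduces the maximal minors of any matrix.

\begin{lemma}\label{L-min}
Let $H$ be an $r\times M$ matrix. Let $\bar e=\{e_1,\dots,e_M\}$ be such that the $2M$ points $e_k$, $e_k-1$ are distinct. Then there exist a set $\bar\chi$ of $2Mr$ distinct points, none of which differs from any $e_k$ by an integer, and a collection $\bq$ of $(2M+1)r$ points outside $\{\bar\chi,\bar e\}$, such that
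\begin{equation}\label{minors}
K(\bq|\{\bar\chi,\bar e_J\})=C\,g(\bar e_J,\bar\chi)\,\Delta(\bar e_J)\det H_J
\end{equation}
for all $J\subset\{1,\dots,M\}$ with $\#J=r$. Here $\bar e_J=\{e_k:k\in J\}$, the matrix $H_J$ consists of the columns labeled by $J$, and $C\ne0$ does not depend on $J$.
\end{lemma}

\begin{proof}
Let $Q(\zeta)=\prod_j(\zeta-q_j)$. On polynomials of degree less than $\#\bq$ define the functionals
\[
\ell_x(P)=\frac{Q(x-1)}{Q(x)}\,P(x)-P(x-1).
\]
For any basis $P_j$ of this space,
\begin{equation}\label{Kl}
K(\bq|\bx)=\frac{\det\ell_{x_k}(P_j)}{\det P_j(x_k)}
\end{equation}
(compare \cite{Kos12}). Indeed, the ratio does not depend on the basis. For $P_j=\prod_{l\ne j}(q_l-\zeta)$ one has $\ell_x(P_j)=h(\bq,x)t(q_j,x)$ and $\det P_j(x_k)=1/(\Delta'(\bq)\Delta(\bx))$, which gives \eqref{K}. By continuity, \eqref{Kl} also holds if some of the $q_j$ coincide.

Take generic $\zeta_1,\dots,\zeta_r$, and form the strings $\Sigma_i=\{\zeta_i,\zeta_i+1,\dots,\zeta_i+2M\}$. Let $\bar\chi$ be their union with the points $\zeta_i$ removed. Let $D_i$ be the monic polynomial whose set of roots is $\Sigma_i$, and let $D=\prod_iD_i$. Choose polynomials $G_i$ of degree at most $2M$ such that $P_i=G_iD/D_i$ satisfies
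\[
P_i(e_k)=0,\qquad P_i(e_k-1)=-H_{ik},\qquad k=1,\dots,M .
\]
By adding a generic multiple of $\prod_k(\zeta-e_k)(\zeta-e_k+1)$ to $G_i$, we ensure that $P_i$ has no zeros on $\Sigma_i$. It vanishes on all the other strings.

Let $\bq$ be the roots of the monic polynomial $Q=D+P_1+\dots+P_r$. Then $Q(e_k)=D(e_k)\ne0$, and $Q=P_i\ne0$ on $\Sigma_i$. The conditions $\ell_\chi(P)=0$ for all $\chi\in\bar\chi$ say that $P/Q$ is constant on each string. A polynomial of degree less than $\#\bq$ is determined by its values on the strings. So the common kernel of the $\ell_\chi$ has the basis $P_1,\dots,P_r$, and these $\#\bq-r$ functionals are linearly independent.

Complete $P_1,\dots,P_r$ to a basis. The numerator of \eqref{Kl} is then block triangular. One block is non-degenerate and independent of $J$. The other has the entries $\ell_{e_k}(P_i)=H_{ik}$. The denominator is a constant multiple of $1/\bigl(\Delta(\bar\chi)g(\bar e_J,\bar\chi)\Delta(\bar e_J)\bigr)$. This proves \eqref{minors}.
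\end{proof}

Apply \eqref{core} to $\bx=\{\bar\chi,\bar e\}$, and send the variables $\alpha_1(\chi)$, $\chi\in\bar\chi$, to infinity together. The leading terms have $\bx_\st=\{\bar\chi,\bar e_J\}$. For them,
\[
f(\bx_\so,\bx_\st)=f(\bar e,\bar\chi)\prod_{k\in J}\frac{\prod_{l\ne k}f(e_l,e_k)}{f(e_k,\bar\chi)}
\prod_{\substack{k,l\in J\\k\ne l}}\frac1{f(e_k,e_l)} .
\]
The factors attached to a single $k\in J$, here and in \eqref{minors}, are finite and non-zero. We absorb them into the variables $\alpha_1(e_k)$, and call the rescaled variables $X_k$. In this way we obtain the polynomial
\begin{equation}\label{gas}
\sum_{\#J=r}\det H_J\prod_{k\in J}X_k\prod_{\substack{k,l\in J\\k<l}}\frac{e_l-e_k}{(e_l-e_k)^2-1}
\end{equation}
for every $H$ and every admissible $\bar e$. From now on we regard it as a family that depends rationally on $\bar e$.

\subsection{The permanent}

Let $N\ge2$, $r=4N$, and $M=4N^2$. Label the rows of $H$ by pairs $(i,l)$ and its columns by triples $(i,j,l)$, where $1\le i,j\le N$ and $0\le l\le3$. Both are ordered lexicographically. Let column $(i,j,l)$ be the unit vector with label $(i,l)$ if $l=0,1$, and the unit vector with label $(j,l)$ if $l=2,3$. For generic $\delta$ and $\varepsilon$, put
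\[
e_{ijl}=5i+\delta j+(1+\varepsilon)l,\qquad X_{ij0}=Y_{ij},\qquad X_{ijl}=1\quad(l>0).
\]

If $\det H_J\ne0$, then $J$ contains exactly $N$ triples for each value of $l$. As $\varepsilon\to0$, a simple pole in \eqref{gas} arises from each pair $(i,j,l),(i,j,l+1)\in J$. The total order of the pole is at most $3N$. It equals $3N$ only if the same set of pairs $(i,j)$ occurs for all four values of $l$. This set contains each $i$ once and each $j$ once, so it is the graph of a permutation $\pi$. In that case $\det H_J=(\mathop{\rm sgn}\pi)^2=1$.

Take the coefficient of $\varepsilon^{-3N}$, and then let $\delta\to0$. The remaining product in \eqref{gas} tends to a finite non-zero number that does not depend on $\pi$. After normalization we are left with
\[
\sum_\pi\prod_{i=1}^NY_{i\pi(i)}=\per Y .
\]
We have used $a=2Mr+M=O(N^3)$ and $b=M-r$. The number of degenerations does not depend on $N$.

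\subsection{End of the proof}

{\sl Part (ii).} The degree of $S$ is polynomially bounded, so divisions can be eliminated at polynomial cost \cite{Str73}. Substituting numbers for variables then does not increase the number of operations. In case (A) we first set $\alpha_2(y_k)=0$ and work with \eqref{S3}. A generic point of the parameter space can be joined to the given open set by a line, so it is reached by one additional degeneration.

Every coefficient that occurs in the chain of degenerations is a sum of products of polynomially many factors $(p-p'+j)^{\pm1}$. Here $p$, $p'$ are parameters, $|j|\le1$, and each factor has bounded multiplicity. So in each degeneration, the common denominator and the numerators have degree $N^{O(1)}$ in the coordinate of the line. By Lemma~\ref{L-int}, each degeneration multiplies the number of operations by $N^{O(1)}$. Hence $\per Y$ can be computed in $N^{O(1)}$ operations. Since the permanent is VNP-complete \cite{Val79}, this gives ${\rm VP}={\rm VNP}$.

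{\sl Part (i).} Here we count parameters, following the approach of Hrube\v s and Joglekar to the permanent \cite{HruJ25}. A representation of order $k$ for $S$ gives one of order $2k$ for $S^2$. So it is enough to consider $S^2$, with $k\ge2$.

For a given number of variables, let $\mathcal D_k$ be the Zariski closure of the set of polynomials \eqref{order}. The closure is taken in the space of polynomials of degree at most $k$ in each variable. Membership in $\mathcal D_k$ is preserved by multiplication by constants, by specialization and rescaling of variables, and by limits.

For $L$ variables we have
\begin{equation}\label{dim}
\dim\mathcal D_k\le k^2L^2+L+1 .
\end{equation}
Indeed, if \eqref{order} is not identically zero, then its matrix is invertible at some point $X^0$. Factor each $A_i$, $i\ge1$, through $\mathbb C^k$, and use $\det(1+AB)=\det(1+BA)$. The polynomial takes the form $C\det(1+\Lambda B)$. Here $B$ is a constant matrix of size $kL$, and $\Lambda$ is diagonal, with each entry $X_i-X^0_i$ repeated $k$ times. Counting the parameters in $B$, $X^0$, and $C$ gives \eqref{dim}.

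Choose $L$ such that $2^L>k^2L^2+L+1$. Put $N=L(2^L+1)$, and take the corresponding cardinalities $a$, $b$. The condition $S^2\in\mathcal D_k$ is algebraic in the Bethe parameters. Suppose that it holds identically. Then the degenerations above give $(\per Y)^2\in\mathcal D_k$. By Lemma~\ref{L-per}, it follows that $G^2\in\mathcal D_k$ for every polynomial $G$ of degree at most one in each of $L$ variables. These squares form a family of dimension $2^L$, which contradicts \eqref{dim}. So the condition defines a proper algebraic subset.\qed

\section*{Conclusion}

The scalar product of an on-shell and a generic Bethe vector is a determinant for $\gl(2|1)$ and a Pfaffian for $\gl(2|2)$. As soon as $m\ge3$ or $n\ge3$, it is at least as complicated as the permanent. The expectation of \cite{Hut2} that superalgebras are less restrictive is therefore correct, and $\gl(2|2)$ is the last algebra for which Slavnov's formula has an analog. The monodromy matrix entries map Bethe vectors to combinations of off-shell Bethe vectors \cite{HutAct}. Hence \eqref{det} and \eqref{pf} can be applied to form factors, including those of products of several entries.

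Some questions remain. We have not determined whether the $\gl(2|2)$ Pfaffian can be replaced by a determinant of order $1$, or whether some formula survives in that model without the fermionic Bethe equations. Proposition~\ref{P-no} concerns the generalized model with at least one generic vector. It does not exclude compact formulas in higher rank when both vectors are on-shell, and such formulas do exist for the norm \cite{HutNorm} and for the $\gl(3)$ scalar product of \cite{BelPRS12b}.

\appendix

\section{Auxiliary lemmas\label{A-L}}

\begin{lemma}\label{L-as}
Let $\bq$ and $\bx$ each consist of $k$ distinct points. As $\tau\to\infty$,
\[
\det t(q_i+\tau,x_j)=O(\tau^{-k(k+1)}),\qquad K(\bq+\tau|\bx)=C_k\tau^{-k}\bigl(1+O(\tau^{-1})\bigr),
\]
where $C_k\ne0$ depends only on $k$.
\end{lemma}

\begin{proof}
Take divided differences in the rows and in the columns. Up to a sign, this multiplies the determinant by $\Delta'(\bq)\Delta(\bx)$. We have $t(\zeta,0)=\zeta^{-2}+O(\zeta^{-3})$. So the new entry in position $(i,j)$, where $0\le i,j<k$, is
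\[
(-1)^i\,\frac{(i+j+1)!}{i!\,j!}\,\tau^{-2-i-j}\bigl(1+O(\tau^{-1})\bigr).
\]
The matrix with entries $(i+j+1)!$ is the moment matrix of the positive weight $\zeta e^{-\zeta}$ on $(0,\infty)$, so it is non-degenerate. Both claims follow, because $h(\bq+\tau,\bx)\sim\tau^{k^2}$.
\end{proof}

\begin{lemma}\label{L-int}
Let $F_\varepsilon$ be a polynomial in some variables, whose coefficients are rational in $\varepsilon$. Assume that, over a common denominator, their numerators have degree at most $D$. Suppose that $F_\varepsilon$ can be computed in $T$ operations for infinitely many $\varepsilon$. Then any finite limit of $F_\varepsilon$ can be computed in $(D+1)(T+2)$ operations.
\end{lemma}

\begin{proof}
Choose $D+1$ of these values of $\varepsilon$ at which the denominator does not vanish. Apply Lagrange interpolation to the numerators. It shows that all the $F_\varepsilon$ lie in the span of the $D+1$ chosen polynomials. This span is closed, so it contains the limit.
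\end{proof}

A statement of the following kind is used in \cite{HruJ25}. We include a short proof.

\begin{lemma}\label{L-per}
Every polynomial of degree at most one in each of $X_1,\dots,X_L$ is the permanent of a matrix of size $N=L(2^L+1)$, in which each $X_i$ occupies one entry and all the other entries are constants.
\end{lemma}

\begin{proof}
Consider $N$ commuting generators whose squares are zero. In a product of $N$ linear forms, the coefficient of the product of all the generators is the permanent of the matrix of these forms. Call $2L$ of the generators $\epsilon_i,\tilde\epsilon_i$, and let $\mathcal E$ be the sum of the other $N-2L$. For $I\subset\{1,\dots,L\}$ put $\mathcal L_I=c_I\bigl(\sum_{i\notin I}\epsilon_i+\sum_{i\in I}\tilde\epsilon_i\bigr)$, where $c_I\in\mathbb C$. The expression
\[
\prod_{i=1}^L(X_i\epsilon_i+\tilde\epsilon_i)\prod_I\bigl(\mathcal E^L-\mathcal L_I^L\bigr)
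\]
is a product of $N$ linear forms, because $\mathcal E^L-\mathcal L_I^L$ factorizes over the $L$-th roots of unity. Only the terms with exactly one factor $\mathcal L_I^L$ contribute to its top coefficient. That coefficient therefore equals
\[
-L!\,(N-2L)!\sum_Ic_I^L\prod_{i\in I}X_i .
\]
The constants $c_I$ are arbitrary, which proves the claim.
\end{proof}

\end{document}
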